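# Hypocoercive smoothing to all orders from one integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kontis, Ottobre and Zegarliński proved pointwise bounds for derivatives of every order of the semigroup generated by $Z_0^2+B$. We give a one-page proof under a weaker bracket hypothesis. We read the rescaled derivatives as Taylor coefficients of a polynomial, and use a weighted $L^2$ norm of that polynomial as Lyapunov functional. The same argument proves their infinite-dimensional smoothing theorem, without its smallness assumption on the drift interaction.

## 1. Statement and earlier work

Let $B,Z_0,\dots,Z_N$ be smooth vector fields on $\mathbb R^m$, and let $P_t$ be a Markov semigroup with generator $L=Z_0^2+B$. Write
$$f_t=P_tf,\qquad \operatorname{Var}_tf=P_tf^2-(P_tf)^2 .$$
Put $I=\{0,\dots,N\}$. For $k\in I^l$, put $Z_k=Z_{k_1}\cdots Z_{k_l}$ and $|k|=k_1+\dots+k_l$. Let $V_j$ be the real span of $Z_0,\dots,Z_j$, with $V_j=0$ for $j<0$. We assume
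$$[B,Z_j]=Z_{j+1}\ \ (j<N),\qquad [B,Z_N]\in V_N,\qquad [Z_0,Z_j]\in V_j\ \ (j\le N). \tag{H}$$
The *homogeneous case* is the one in which $[B,Z_N]=0$ and $[Z_0,Z_j]=0$ for all $j$.

**Theorem 1.** *Assume (H). For every $n\ge1$ there are $C<\infty$ and $T>0$ such that, for every bounded continuous $f$, pointwise,*
$$\sum_{l=1}^n\sum_{k\in I^l}t^{2|k|+l}\,|Z_kf_t|^2\le C\operatorname{Var}_tf,\qquad 0<t<T. \tag{1}$$
*The constants depend only on $n$, $N$ and the coefficients in (H). In the homogeneous case $T=\infty$.*

### Relation to the original statement

Theorem 1 contains Theorem 2.1 of [KOZ]. Their hypothesis (CR.I) is (H) with three further requirements: $[Z_0,Z_j]\in V_{j-2}$, the space $V_N$ is a Lie algebra, and the coefficient of $Z_N$ in $[B,Z_N]$ is nonnegative.

Put $w_k=t^{|k|+l/2}Z_kf_t$ for $k\in I^l$, and let $e_i$ denote the unit multi-indices. Their conclusion is that $\bar d_l\bar\Gamma^{(l)}\le\Gamma^{(l)}\le d_l\operatorname{Var}_tf$ for $1\le l\le n$ and $0<t<T$, where
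$$\bar\Gamma^{(l)}=\sum_{k\in I^l}a_kw_k^2,\qquad \Gamma^{(l)}=\bar\Gamma^{(l)}+\sum_{k\in I^l,\ k_1\ge1}b_k\,w_{k-e_1}w_k, \tag{2}$$
and $a_k,b_k,\bar d_l,d_l$ are suitable positive constants. Take $a_k=1$ and $b_k=\frac12$. Cauchy–Schwarz gives $\frac12\bar\Gamma^{(l)}\le\Gamma^{(l)}\le\frac32\bar\Gamma^{(l)}$, so (1) implies their conclusion. Their sup-norm bounds for all $t>0$ in the homogeneous case also follow, because $\operatorname{Var}_tf\le\|f-c\|_\infty^2$ for every constant $c$.

**Convention.** We use the same semigroup calculus as [KOZ, §2.2], and need it only for *test functions* $f\in\mathbb R+C_c^\infty$. Namely, $f_t$ is a smooth solution of $\partial_tf_t=Lf_t$, and the identity $\partial_sP_{t-s}Q_s=P_{t-s}(\partial_s-L)Q_s$ may be integrated when $Q_s$ is a quadratic form in $f_s$ and the $Z_kf_s$, with coefficients polynomial in $s$. Thus
$$(\partial_s-L)Q_s\le0\ \text{ for }0<s<t\quad\Longrightarrow\quad Q_t\le P_tQ_0. \tag{3}$$
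This is taken for granted in [KOZ]. The appendix verifies (3) in their setting when $B$ and $Z_0$ are complete, and shows that their theorem needs some such convention.

### Earlier work

The proof in [KOZ] combines Bakry–Émery interpolation [BE] with the mixed-term functionals of Hérau [He] and Villani [V]. It expands $(\partial_t-L)\Gamma^{(l)}$ into six multi-index sums and estimates them by repeated use of Young's inequality. This leads to four families of constraints,
$$a_k\gg b_{k+e_1}^2,\qquad b_k\gg a_k,\qquad b_k\gg b_{k+e_1},\qquad b_k\gg b_{k+e_1-e_j}\quad(j\ge2).$$
Positivity of $\Gamma^{(l)}$ is checked separately, and two further expansions treat the lower-order brackets. I know of no shorter earlier proof of the full statement.

For constant noise and linear drift, bounds of every order follow from the Gaussian kernel; see Lunardi [Lu]. In that setting the controllability Gramian gives a short proof of the first-order bound; see Baudoin, Gordina, Herzog, Kim and Melcher [BGHKM] and Porretta and Redaelli [PR]. The latter also prove Lipschitz bounds for nonlinear drifts by coupling. Monmarché [M] gives a $\Gamma$-calculus version of Villani's argument. Kusuoka and Stroock [KS] obtain bounds of every order under general bracket conditions by Malliavin calculus.

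### What is new

The new ingredient is Lemma 2, which builds the Lyapunov functional at every order by one recursive integral formula. The functional is not of the form (2). It is positive by definition, and its dissipation follows from one integration by parts, so there is no system of constraints to solve. The construction adapts the weighted Gramians of control theory, in particular those of Korobov and Sklyar [KoS]. The concluding interpolation is that of [BE, KOZ].

The results are also more general. For example, $(x\partial_x)^2+\partial_x$ satisfies (H) but not (CR.I), and Theorem 3 removes a hypothesis from [KOZ, Theorem 3.3].

## 2. Proof of Theorem 1

Let $f$ be a test function. Put $E_l=\mathbb R^{I^l}$ and
$$w^l=\big(t^{|k|+l/2}Z_kf_t\big)_{k\in I^l}\in E_l .$$
In particular $E_0=\mathbb R$ and $w^0=f_t$. For $l\ge1$, split $v\in E_l$ according to its first index, as $v=(v_0,\dots,v_N)$ with $v_j\in E_{l-1}$. Then
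$$(w^l)_0=t^{1/2}Z_0w^{l-1}. \tag{4}$$

### Step 1. The equation for $w^l$

For $k\in I^l$, let $\mathcal W_k$ be the span of the $Z_h$ with $h\in I^l$ and $|h|\le|k|$. By (H) and the Leibniz rule, $[\,\cdot\,,Z_0]$ maps $\mathcal W_k$ into itself, and
$$[Z_k,B]+\sum_{i:\,k_i<N}Z_{k+e_i}\in\mathcal W_k .$$
Since $[Z_k,Z_0^2]=2Z_0[Z_k,Z_0]+[[Z_k,Z_0],Z_0]$, we get
$$[Z_k,L]=-\sum_{i:\,k_i<N}Z_{k+e_i}+U_k+Z_0U_k',\qquad U_k,U_k'\in\mathcal W_k .$$
In the homogeneous case $U_k=U_k'=0$. As $(\partial_t-L)Z_kf_t=[Z_k,L]f_t$, it follows that
$$(\partial_t-L)w^l=t^{-1}A_lw^l+R^l,\qquad (A_lv)_k=\Big(|k|+\frac l2\Big)v_k-\sum_{i:\,k_i<N}v_{k+e_i}, \tag{5}$$
where $R^l_k=t^{|k|+l/2}(U_k+Z_0U_k')f_t$. For $l=0$ we have $A_0=0$ and $R^0=0$.

If $t\le1$ and $|h|\le|k|$, then $t^{|k|}\le t^{|h|}$. Hence
$$|R^l|\le C_l\big(|w^l|+|Z_0w^l|\big),\qquad 0<t\le1. \tag{6}$$
In the homogeneous case $R^l=0$ for all $t$.

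### Step 2. The norms

**Lemma 2.** *There are inner products on the spaces $E_l$, with $\|\cdot\|_0=|\cdot|$, such that for all $l\ge1$ and $v\in E_l$,*
$$2\langle v,A_lv\rangle_l\le\|v_0\|_{l-1}^2-\|v\|_l^2 .$$

*Proof.* Suppose $\|\cdot\|_{l-1}$ has been defined. Put $\nu=1+2\|A_{l-1}\|$, using the associated operator norm. Identify $v\in E_l$ with an $E_{l-1}$-valued polynomial $p$, and define its norm, by
$$p(r)=\sum_{j=0}^Nv_j\frac{r^j}{j!},\qquad \|v\|_l^2=\int_0^1(1-r)^\nu\,\|p(r)\|_{l-1}^2\,dr .$$
This quadratic form is positive definite. With $v_{N+1}=0$, the definition of $A_l$ reads
$$(A_lv)_j=jv_j-v_{j+1}+(A_{l-1}+\tfrac12)v_j .$$
So $A_lv$ corresponds to the polynomial $-(1-r)p'+(A_{l-1}+\frac12)p$. Integrating by parts,
$$\begin{aligned}
2\langle v,A_lv\rangle_l&\le-\int_0^1(1-r)^{\nu+1}\frac{d}{dr}\|p(r)\|_{l-1}^2\,dr+\nu\|v\|_l^2\\
&=\|p(0)\|_{l-1}^2-(\nu+1)\|v\|_l^2+\nu\|v\|_l^2 .
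\end{aligned}$$
Since $p(0)=v_0$, this is the claim. ∎

### Step 3. The subsolution

Put
$$W=\sum_{l=1}^n\|w^l\|_l^2,\qquad G=\sum_{l=0}^n\|Z_0w^l\|_l^2 .$$
By (6) and equivalence of norms on $E_l$, there is a constant $K$ such that
$$\sum_{l=1}^n\|R^l\|_l^2\le K^2(W+G),\qquad 0<t\le1. \tag{7}$$
The chain rule gives
$$(\partial_t-L)\|w^l\|_l^2=-2\|Z_0w^l\|_l^2+2\langle w^l,(\partial_t-L)w^l\rangle_l .$$
For $l\ge1$, Lemma 2 and (4) give
$$2t^{-1}\langle w^l,A_lw^l\rangle_l\le\|Z_0w^{l-1}\|_{l-1}^2-t^{-1}\|w^l\|_l^2 .$$
Sum over $0\le l\le n$, using (5), (7) and Cauchy–Schwarz:
$$\begin{aligned}
(\partial_t-L)(f_t^2+W)&\le-2G+G-t^{-1}W+2K\sqrt{W(W+G)}\\
&\le\big(1+K^2-t^{-1}\big)W .
\end{aligned} \tag{8}$$
This is nonpositive for $t<T=(1+K^2)^{-1}$. In the homogeneous case the first line holds for all $t$ with $K=0$, so we take $T=\infty$.

Since $W=0$ at $t=0$, (3) gives $W\le P_tf^2$ for $t<T$. Subtracting a constant from $f$ does not change $W$. At a given point $(t,x)$, subtract the constant $P_tf(x)$ to obtain $W\le\operatorname{Var}_tf$. By equivalence of norms, this is (1) for test functions.

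**General $f$.** Approximate $f$ boundedly and pointwise by test functions $f^{(i)}$. Then $g_i=P_tf^{(i)}\to f_t$ and $\operatorname{Var}_tf^{(i)}\to\operatorname{Var}_tf$ pointwise. Use (1) at order $n+1$, with the corresponding $T$. Along an integral curve $\gamma$ of $Z_j$, Taylor's formula gives
$$\big|g_i(\gamma(\varepsilon))-g_i(\gamma(0))-\varepsilon Z_jg_i(\gamma(0))\big|\le C_t\,\varepsilon^2$$
uniformly in $i$. Hence $Z_jg_i$ is pointwise Cauchy, and its limit is the derivative $Z_jf_t$. Iterating, $Z_kg_i\to Z_kf_t$ for all $k$ of length at most $n$. So (1) passes to the limit. ∎

## 3. The infinite-dimensional smoothing theorem

Assume (H) and $[Z_i,Z_j]=\sum_hc_{ijh}Z_h$, and let $D$ be a vector field with $[Z_j,D]=\kappa_jZ_j$. Here $c_{ijh}$ and $\kappa_j$ are constants. Place a copy of $\mathbb R^m$, with fields $Z_{j,x},B_x,D_x$, at each site $x\in\mathbb Z^d$. For finite $\Lambda\subset\mathbb Z^d$ consider
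$$\mathcal L_\Lambda=\sum_{y,z}M_{yz}Z_{0,y}Z_{0,z}+\sum_y(B_y-\lambda D_y)+\sum_{y\in\Lambda}\sum_{j\in I}q_{jy}Z_{j,y},$$
where $M_{yz}=\delta_{yz}+\mathbf 1_{\{y,z\in\Lambda\}}S_{yz}$. We assume the following.

- **(L1)** For some $\rho$, the smooth functions $q_{jy}$ and $S_{yz}$ depend only on sites within distance $\rho$ of $y$, and $S_{yz}=0$ for $|y-z|>\rho$. These functions and their $Z$-derivatives of each order are bounded, uniformly in the sites.
- **(L2)** $\sum M_{yz}\xi_y\xi_z\ge\theta\sum\xi_y^2$ for some $\theta>0$ independent of $\Lambda$.
- **(L3)** $Z_{i,x}q_{jy}=0$ for $j>i$, and $\sum_{j\ge1}c_{ijh}q_{jx}=0$ for $h>i$.

Condition (L1) is the bounded, finite-range setting of [KOZ]. Condition (L2) holds when $S$ is small, as their proof assumes. Condition (L3) consists of the first two hypotheses of their Theorem 3.3. That theorem also requires $\sup\|Z_{i,x}q_{jy}\|_\infty$ to be small, which we do not.

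Let $P_t^\Lambda$ be the semigroup of $\mathcal L_\Lambda$, with the convention of Section 1. If $f$ is a test function of finitely many sites, then $P_t^\Lambda f$ depends on finitely many sites, so the sums in the proof below are finite. As in [KOZ], an infinite-volume semigroup means a Markov semigroup that is the limit of $P_t^\Lambda$ on such functions. Write $Z_{k,\mathbf x}=Z_{k_1,x_1}\cdots Z_{k_l,x_l}$.

**Theorem 3.** *For every $n$ there are $C,T>0$, independent of $\Lambda$, with the following property. If $P_t$ is $P_t^\Lambda$ or an infinite-volume semigroup, and $f$ is bounded and continuous, then*
$$\sum_{l=1}^n\ \sum_{\mathbf x\in(\mathbb Z^d)^l}\ \sum_{k\in I^l}t^{2|k|+l}\,|Z_{k,\mathbf x}P_tf|^2\le C\operatorname{Var}_tf,\qquad 0<t<T.$$

Taking $a_k=1$ and $b_k=\frac12$ as before gives [KOZ, Theorem 3.3].

*Proof.* First let $f$ be a test function and $f_t=P_t^\Lambda f$. Define
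$$w^l_{\mathbf x}=\big(t^{|k|+l/2}Z_{k,\mathbf x}f_t\big)_{k\in I^l},\qquad R^l_{\mathbf x}=(\partial_t-\mathcal L_\Lambda-t^{-1}A_l)w^l_{\mathbf x},$$
$$W=\sum_{l=1}^n\theta^l\sum_{\mathbf x}\|w^l_{\mathbf x}\|_l^2,\qquad G=\sum_{l=0}^n\theta^{l+1}\sum_{z,\mathbf x}\|Z_{0,z}w^l_{\mathbf x}\|_l^2 .$$
We claim the analogue of (7), with $K$ independent of $\Lambda$:
$$\sum_{l=1}^n\theta^l\sum_{\mathbf x}\|R^l_{\mathbf x}\|_l^2\le K^2(W+G),\qquad 0<t\le1. \tag{9}$$
Below, "bounded" means uniformly in the sites and in $\Lambda$.

*One derivative.* For vector fields $X,Y,Y'$ and a function $g$,
$$[X,gY]=(Xg)Y+g[X,Y],$$
$$[X,gYY']=(Xg)YY'+g\big(Y[X,Y']+Y'[X,Y]+[[X,Y],Y']\big).$$
By (H), (L1) and (L3), the operator $[Z_{i,x},\mathcal L_\Lambda]+\mathbf 1_{\{i<N\}}Z_{i+1,x}$ is therefore a sum of boundedly many terms
$$gZ_{j,y}\quad\text{or}\quad gZ_{0,z}Z_{j,y},\qquad j\le i .$$
Here $g$ and its $Z$-derivatives are bounded. The sites $y$ and $z$, and those on which $g$ depends, lie within $2\rho$ of $x$.

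*Several derivatives.* Insert this into the Leibniz rule for $[Z_{k,\mathbf x},\mathcal L_\Lambda]$. Move $g$, and then $Z_{0,z}$, to the front. A factor that $g$ passes either survives or is used up in differentiating $g$. A factor that $Z_{0,z}$ passes either survives or absorbs $Z_{0,z}$ into a bracket. By (H), that bracket is a combination of fields with the same site and no larger index.

So, apart from $-\sum_{i:\,k_i<N}Z_{k+e_i,\mathbf x}$, the commutator is a sum of boundedly many terms
$$gZ_{h,\mathbf y}\quad\text{or}\quad gZ_{0,z}Z_{h,\mathbf y},\qquad g\text{ bounded},\quad h\in I^{l'},\quad 1\le l'\le l,\quad |h|\le|k| .$$
For each of them $t^{|k|+l/2}\le t^{|h|+l'/2}$. Moreover every site of $\mathbf x$ lies within $4\rho$ of a site of $\mathbf y$, because $y$ survives and only sites within $2\rho$ of $x$ can be lost. Hence each $(h,\mathbf y)$ arises from boundedly many $(k,\mathbf x)$ of length at most $n$. Squaring and summing gives (9).

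*Conclusion.* Repeat Step 3. By (L2), the gradient terms from the chain rule contribute at most $-2G$. Since $(w^l_{(z,\mathbf x)})_0=t^{1/2}Z_{0,z}w^{l-1}_{\mathbf x}$, Lemma 2 bounds the $A_l$ terms by $G-W/t$. Thus (8) holds with $\mathcal L_\Lambda$ in place of $L$, and $W\le\operatorname{Var}_tf$ for $t<(1+K^2)^{-1}$.

The limiting argument at the end of Section 2 uses only pointwise convergence and uniform bounds of one higher order. Apply it to pass to infinite volume, then to bounded continuous functions of finitely many sites, and then to all bounded continuous functions. ∎

## Appendix. Remarks on the hypotheses of [KOZ]

These remarks are not used in the arguments above.

**A. The convention holds for complete fields.** Assume (CR.I) and, as in [KOZ], that $B,Z_0,\dots,Z_N$ span every tangent space. Suppose $B$ and $Z_0$ are complete. They generate the finite-dimensional Lie algebra $\mathfrak h=\mathbb RB+V_N$. By Palais' theorem [P, Ch. IV], a finite-dimensional Lie algebra generated by complete vector fields integrates to a smooth right action of a Lie group.

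Let $g_t$ be the left-invariant diffusion on this group with generator $L$, started at the identity. It does not explode, and $f_t(x)=\mathbb Ef(xg_t)$. For $X\in\mathfrak h$,
$$X[f(\cdot\,g)]=\big[(\operatorname{Ad}(g^{-1})X)f\big](\cdot\,g).$$
The matrix $\operatorname{Ad}(g_t^{-1})$ solves a linear stochastic equation with constant coefficients, so its moments are bounded on bounded time intervals. For a test function $f$, we may therefore differentiate under the expectation. Thus $f_t$ is smooth, and its iterated $\mathfrak h$-derivatives are bounded on such intervals. If $(\partial_s-L)Q_s\le0$, Itô's formula makes $Q_{t-s}(xg_s)$ a bounded local submartingale. Taking expectations gives (3).

**B. Some convention is necessary.** The diffusion $(x_s,y_s)$ generated by $\partial_x^2+x\partial_y$ almost surely avoids $p=(1,0)$ at positive times. Indeed, outside an event of probability $O(h^2)$, a visit during $[s,s+h]$ forces $|x_s-1|\le h^{1/3}$ and $|y_s|\le3h$. For $s$ bounded away from $0$ this has probability $O(h^{4/3})=o(h)$.

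The diffusion therefore lifts without explosion to the universal cover of $\mathbb R^2\setminus\{p\}$, which is diffeomorphic to $\mathbb R^2$. The lifted fields satisfy (CR.I). For small fixed $t$ and every $\varepsilon>0$, the process started at $(1+\varepsilon,0)$ stays in $\{x,y>0\}$ during $(0,t]$ with probability at least $3/4$. Choose a continuous $f$ with $|f|\le1$, equal to $1$ and $-1$ on two consecutive lifts of this quadrant. Then $f_t$ changes by at least $1$ along a lifted circle of length $2\pi\varepsilon$. So $Z_0f_t$ and $Z_1f_t$ are not both bounded.

**C. The all-time case.** Writing $[B,Z_N]=\sum_{j=0}^Nc_jZ_j$, the statement in [KOZ] prints the condition $c_j=0$ for $j=1,\dots,N$. Their proof and their Remark 2.1 use $[B,Z_N]=0$, as we do, and $c_0=0$ cannot be omitted. For $\partial_x^2+x\partial_y-y\partial_x$ one has $[B,Z_1]=-Z_0$, and a suitably directed plane wave of frequency $t^{-1/2}$ gives $\|Z_1f_t\|_\infty\ge e^{-1}t^{-1/2}\|f\|_\infty$.

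**D. (CR.I) forces the $Z_j$ to commute.** The Gramian arguments cited in Section 1 use $[Z_0,Z_j]=0$. This turns out to follow from (CR.I) by the structure theory of Lie algebras.

The derivation $\delta=\operatorname{ad}B$ of $\mathfrak g=V_N$ has cyclic vector $Z_0$. It preserves the radical, the nilradical, the derived algebra and the centre. On the semisimple quotient, $\delta$ is inner and has kernel of dimension at most one. So this quotient, if nonzero, has rank one, and commuting elements in it are proportional. Then $[Z_0,Z_1]=0$ contradicts cyclicity. Hence $\mathfrak g$ is solvable. Its nilradical contains the ad-nilpotent element $Z_0$, so $\mathfrak g$ is nilpotent.

Let $r=\dim\mathfrak g/[\mathfrak g,\mathfrak g]$. By cyclicity, $V_{r-1}$ is a complement of $[\mathfrak g,\mathfrak g]$, so it generates $\mathfrak g$. Also $[Z_0,V_{r-1}]\subset V_{r-1}\cap[\mathfrak g,\mathfrak g]=0$. Thus $Z_0$ is central, and therefore so is every $Z_j$.

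The proof in Section 2 needs none of this theory, and it also covers the noncommuting fields allowed by (H).

## References

[BE] D. Bakry, M. Émery, Diffusions hypercontractives, *Séminaire de Probabilités XIX*, Lecture Notes in Math. 1123 (1985), 177–206.

[BGHKM] F. Baudoin, M. Gordina, D. Herzog, J. Kim, T. Melcher, Functional inequalities for a family of infinite-dimensional diffusions with degenerate noise, arXiv:2311.01440.

[He] F. Hérau, Short and long time behavior of the Fokker–Planck equation in a confining potential and applications, *J. Funct. Anal.* 244 (2007), 95–118.

[KOZ] V. Kontis, M. Ottobre, B. Zegarliński, Markov semigroups with hypocoercive-type generator in infinite dimensions: ergodicity and smoothing, *J. Funct. Anal.* 270 (2016); arXiv:1306.6452.

[KoS] V. I. Korobov, G. M. Sklyar, Methods for constructing positional controls, and a feasible maximum principle, *Differ. Equ.* 26 (1990), 1422–1431.

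[KS] S. Kusuoka, D. Stroock, Applications of the Malliavin calculus III, *J. Fac. Sci. Univ. Tokyo Sect. IA Math.* 34 (1987), 391–442.

[Lu] A. Lunardi, Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\mathbb R^n$, *Ann. Scuola Norm. Sup. Pisa* 24 (1997), 133–164.

[M] P. Monmarché, Generalized $\Gamma$ calculus and application to interacting particles on a graph, arXiv:1510.05936.

[P] R. Palais, A global formulation of the Lie theory of transformation groups, *Mem. Amer. Math. Soc.* 22 (1957).

[PR] A. Porretta, D. F. Redaelli, Hypocoercivity estimates via maximum principle in short and long time scales, arXiv:2611.26851.

[V] C. Villani, Hypocoercivity, *Mem. Amer. Math. Soc.* 202 (2009), no. 950.
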